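# Light non-abelian vector dark matter and its gravitational waves: an analytic treatment of the strong phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Standard Model extended by a dark $SU(2)$ gauge group and a dark scalar doublet. Numerical studies have obtained the observed dark-matter abundance together with a LISA signal for masses above about 500 GeV. We show that the region with a detectable gravitational-wave signal continues to much lower masses. Keeping the full thermal function of the resummed one-loop potential, we prove algebraic upper and lower bounds on the inverse duration of the transition, which fix it to 5–16% at our benchmarks. For every mass between 150 and 500 GeV we then construct strong transitions which give the full relic density, evade direct detection and are within the sensitivity of BBO. LISA reaches at least down to 310 GeV with the sound-wave spectrum used in earlier work, and to 370 GeV with the spectrum for very strong transitions. The relic condition makes the peak frequency almost independent of the mass.

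## 1 Introduction

A dark sector can be nearly invisible in the laboratory and still leave a gravitational-wave (GW) background, if it undergoes a first-order phase transition (FOPT). This test is most informative when the coupling which drives the transition also sets the abundance of dark matter (DM).

A minimal example is the $SU(2)$ vector DM model of [1]. Its GW signal was discussed in [2] and studied in detail in [3], where thermal relics of the scale-invariant version were found to be visible at LISA between about 1.2 and 4 TeV. An analysis based on dimensional reduction obtained the relic density and a LISA signal near 1–4 TeV [4]. The lightest such solutions known to us are those of Benincasa, Delle Rose, Panizzi, Razzaq and Urzetta [5]. Their scan gives strong FOPTs for a DM mass $m_{V_D}\gtrsim400$ GeV, a gauge coupling $g_D\gtrsim0.6$ and a dark Higgs mass $m_{H_D}\gtrsim m_h/2$. The points with the full abundance and a LISA signal lie at 500–900 GeV. For other dark sectors, a correlation between freeze-out and the millihertz band was found numerically in [6], and classically conformal DM was recently revisited in [7].

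In this paper we show that none of the three lower edges of [5] is a property of the model. The additional region has a small scalar mixing, as in secluded DM [8], and a period of supercooling ended by a small tachyonic mass. This way of ending supercooling is known. Ref. [9] obtained its leading scaling from an expansion around the vanishing barrier, and the simulations of [10] indicate that it proceeds through bubbles. Bounds on the bounce action itself are also known [11]. To our knowledge, the new elements here are two-sided bounds on its temperature derivative $\beta/H_*$, the light DM region which they establish, and the resulting limit on the peak frequency.

Our analysis uses no scan. The bounds are exact statements about the one-loop potential defined below. The cosmological conclusions also rely on the usual freeze-out approximations and on published GW templates.

Section 2 introduces the model. Sections 3.1 and 3.2 deal with the experimental constraints, and section 3.3 with the transition and its GW spectrum. The results are combined in section 4.

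## 2 The $SU(2)_D$ model

The dark gauge bosons $V_D^a$ couple to a doublet $\Phi_D$, which interacts with the Standard Model (SM) Higgs doublet through $\lambda_{HD}|\Phi_D|^2|\Phi|^2$. The vacuum expectation value $v_D$ gives them a common mass $m_{V_D}=g_Dv_D/2$, and a custodial $SO(3)$ makes them stable [1]. The free parameters are $g_D$, $m_{V_D}$, $m_{H_D}$ and the scalar mixing angle $\theta_S$. We abbreviate

$$g\equiv g_D,\qquad m\equiv m_{V_D},\qquad M\equiv m/\text{TeV}.$$

We shall need $|\lambda_{HD}|<4\times10^{-6}$ and a transition well below the electroweak crossover. The SM Higgs field then stays at $v\simeq246$ GeV and only redefines the dark parameters. Including gauge-boson loops [12], the general zero-temperature potential along the dark direction is

$$V_0=b\,m^4\left[u^2\left(\ln u-\tfrac12\right)+\epsilon\,(u^2-2u)\right],\qquad u=\frac{\phi_D^2}{v_D^2},\qquad b=\frac{9}{64\pi^2}. \tag{1}$$

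Its curvature and depth at the minimum $u=1$ are

$$m_{H_D}^2=(1+\epsilon)\,m_{\rm CW}^2,\qquad m_{\rm CW}^2=2bg^2m^2,\qquad \Delta V=b\,m^4\left(\tfrac12+\epsilon\right). \tag{2}$$

The mass term at the origin is $-\mu^2\phi_D^2/2$, with $\mu^2=\epsilon\, m_{\rm CW}^2/2$. We neglect scalar loops, which are suppressed by powers of $m_{H_D}/m\simeq0.17g$.

## 3 Testing the model

We consider $150\text{ GeV}\le m\le500$ GeV and $0<\epsilon\ll1$. The second condition is derived in section 3.3.2.

### 3.1 Cosmological and astrophysical bounds

With $g_*=100$ degrees of freedom, the release of $\Delta V$ reheats the Universe to

$$T_{\rm RH}=\left(\frac{30\,\Delta V}{\pi^2g_*}\right)^{1/4}=0.121\,m. \tag{3}$$

This is three times the freeze-out temperature $T_f\simeq m/25$, so the DM abundance is independent of the earlier supercooling. For $m_{H_D}\ll m$ and small mixing, annihilation and semi-annihilation give $\Omega_{\rm DM}h^2=0.12$ when [3]

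$$g\simeq0.9\sqrt M,\qquad\text{so that}\qquad m_{\rm CW}\simeq152\,M^{3/2}\text{ GeV}. \tag{4}$$

These relations assume thermal contact with the SM. To estimate the mixing required, suppose that all of $\Delta V$ first goes into the dark plasma. Nine vector states of mass $m$ and one light scalar carry this energy at a temperature $0.27m$, where the scalar number density is $n\simeq2.4\times10^{-3}m^3$. Decays with width $\Gamma$ transfer energy at the fractional rate $m_{H_D}\Gamma n/\Delta V\simeq0.3\,\Gamma m_{H_D}/m$.

We require this rate to exceed $H_*=\sqrt{\Delta V/3}/M_{\rm Pl}$, with $M_{\rm Pl}$ the reduced Planck mass. To be conservative we keep only the $\tau^+\tau^-$ channel,

$$\Gamma\ge\theta_S^2\,\frac{m_\tau^2m_{H_D}}{8\pi v^2}\left(1-\frac{4m_\tau^2}{m_{H_D}^2}\right)^{3/2}.$$

By (4) the powers of $m$ cancel, and the last factor exceeds 0.76. The condition becomes

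$$|\theta_S|\gtrsim4.3\times10^{-5}. \tag{5}$$

At freeze-out $\Gamma$ is then several hundred times the Hubble rate.

The spin-independent cross section on nucleons is [1,3]

$$\sigma_{\rm SI}=\frac{g^2f_N^2m_N^4\theta_S^2}{4\pi v^2}\left(\frac1{m_{H_D}^2}-\frac1{m_h^2}\right)^2\le5.5\times10^{-44}\,\frac{\theta_S^2}{M^5}\text{ cm}^2, \tag{6}$$

with $f_N=0.3$. We choose $|\theta_S|=5\times10^{-5}$, which gives $\sigma_{\rm SI}\lesssim1.8\times10^{-48}\text{ cm}^2$ for all $m\ge150$ GeV. This is below the LZ limit of [13] even at its strongest point, $2.2\times10^{-48}\text{ cm}^2$. The largest allowed angle grows at least as $M^3$, so the interval left by (5) widens quickly with the mass.

The present annihilation rate is close to the thermal one. Fermi-LAT observations of dwarf galaxies exclude that rate in quark and $\tau$ channels below about 100 GeV [14], which is why we stop at 150 GeV. We have not recast this limit for the cascade through $H_D$, and a dedicated analysis could move the lower end of our range.

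### 3.2 Theoretical and collider constraints

In this region $0.35\le g\le0.64$, the dark quartic coupling is below $10^{-3}$, and $|\lambda_{HD}|\le|\theta_S|m_h^2/(vv_D)<4\times10^{-6}$. Perturbative unitarity holds, and (1) is bounded from below.

Shifts of the Higgs couplings and of the oblique parameters are of order $\theta_S^2\sim10^{-9}$, as is the production rate of $H_D$ relative to a SM scalar. The width for $h\to H_DH_D$ is of order $\lambda_{HD}^2v^2/(32\pi m_h)<10^{-10}$ GeV. Finally, $m_{H_D}\ge8.8$ GeV is too large for production in $B$ decays.

### 3.3 Phase transitions and gravitational waves

#### 3.3.1 Thermal corrections to the scalar potential

We add the one-loop thermal term and resum the longitudinal zero modes [15]. With $z=g\phi_D/(2T)$ and $d^2=5g^2/6$,

$$\frac{V}{T^4}=\frac{V_0}{T^4}+\frac{9}{2\pi^2}J_B(z^2)-\frac{w^3-z^3}{4\pi},\qquad w=\sqrt{z^2+d^2}, \tag{7}$$

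where $J_B(z^2)=\int_0^\infty dx\,x^2\ln\big(1-e^{-\sqrt{x^2+z^2}}\big)$. Its Matsubara representation, valid for every $z\ge0$, is

$$\frac{9}{2\pi^2}\left[J_B(z^2)-J_B(0)\right]=\frac{3z^2}{8}-\frac{3z^3}{4\pi}-bz^4\ln\frac{z^2}{16\pi^2e^{3/2-2\gamma_E}}+R,$$

$$R=-\frac3{2\pi}\sum_{n\ge1}\left[(\omega_n^2+z^2)^{3/2}-\omega_n^3-\frac32\omega_nz^2-\frac{3z^4}{8\omega_n}\right],\qquad\omega_n=2\pi n.$$

The logarithm of the field cancels against that in (1). The function $U=[V(\phi_D,T)-V(0,T)]/T^4$ is therefore exactly

$$U=\frac A2z^2-W,\qquad W=\frac{z^3}{2\pi}+P,\qquad P=2b\ell z^4+Y-R, \tag{8}$$

where $Y=(w-d)^2(2w+d)/(8\pi)$. The temperature enters only through

$$A=A_0-\frac{4b\epsilon m^2}{T^2},\qquad \ell=\ln\frac{m}{\xi T}-\frac\epsilon2, \tag{9}$$

with $A_0=\frac34-\frac{3d}{4\pi}$ and $\xi=4\pi e^{1/2-\gamma_E}=11.63$. The variable $\ell$ measures the supercooling: for $\ell\ge0$ and small $\epsilon$, the strength of the transition is $\alpha\simeq4e^{4\ell}$.

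We need bounds on $P$ and on $Q\equiv zP'-3P=zW'-3W$, where primes denote $z$ derivatives. Differentiating $Y$ and using $w\ge d$ gives

$$\frac{3d\,z^4}{8\pi(w+d)^2}=zY'-3Y\le Y\le\frac{3z^4}{32\pi d}.$$

As a function of $y=z^2$, $R$ vanishes at the origin with its first two derivatives, and

$$0\le R_{yyy}=\frac9{16\pi}\sum_{n\ge1}(\omega_n^2+y)^{-3/2}\le6r,\qquad r=\frac{3\zeta(3)}{256\pi^4}\simeq1.45\times10^{-4}.$$

Also $(zR'-3R)_{yy}=2yR_{yyy}+R_{yy}$. Integrating in $y$ gives $R'\ge0$, $0\le R\le rz^6$ and $0\le zR'-3R\le3rz^6$. Hence, for any $z_1>0$,

$$P,\,Q\le\frac{\lambda_+}4z^4\ \ \text{for all }z,\qquad P,\,Q\ge\frac{\lambda_-}4z^4\ \ \text{for }z\le z_1, \tag{10}$$

where

$$\lambda_+=8b\ell+\frac3{8\pi d},\qquad \lambda_-=8b\ell+\frac{3d}{2\pi\big(d+\sqrt{z_1^2+d^2}\big)^2}-12rz_1^2. \tag{11}$$

#### 3.3.2 The phase transition

Measure lengths in units of $2/(gT)$, and define $K=\int(\nabla z)^2$ and $I_n=\int z^n$. The bounce action is

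$$S\equiv\frac{S_3}T=\frac{8s}{g^3},\qquad s=\frac K2+\int U.$$

We use two known results. First, if $A>0$ and $U$ is negative somewhere, a bounce of least action exists. It is positive, radial and decreasing, and it attains the supremum in [16]

$$\frac1{s^2}=\sup_z\frac{-54\int U(z)}{K^3}. \tag{12}$$

Second, every profile obeys the sharp Gagliardo–Nirenberg inequalities [17]

$$I_3\le\frac{2(KI_2)^{3/4}}{\sqrt{27c_3}},\qquad I_4\le\frac{4K^{3/2}I_2^{1/2}}{\sqrt{27}\,c_4}. \tag{13}$$

Here $c_3=4.851$ and $c_4=18.897$ are the bounce actions of the potentials $z^2/2-z^3$ and $z^2/2-z^4/4$ [18].

Given $g$, $S$ and $\ell$, fix $z_1$ in (11) as the positive root of

$$z_1^3=\frac{s^2}{8.6}\left(\frac9{4\pi}+8b\ell z_1\right), \tag{14}$$

and define

$$A_3=\left(\frac{s}{4\pi^2c_3}\right)^{2/3}=\frac{g^2S^{2/3}}{132.9},\qquad q_\pm=k\lambda_\pm A_3,\qquad k=\frac{4\sqrt3\pi^2c_3}{c_4}=17.55. \tag{15}$$

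Let $t_\pm$ be the positive root of $t^3+q_\pm t^2=1$, and set

$$A_+=A_3\,\frac{1+2t_+^3}{3t_+^4},\qquad A_-=A_3\,\frac{0.95+2.03\,t_-^3}{3t_-^4}. \tag{16}$$

Finally, with $\eta=2\lambda_-/(\lambda_++\lambda_-)$, let $\bar t$ be the positive root of

$$3\frac{A_-}{A_3}\bar t^{\,4}-2\eta\,\bar t^{\,3}=3-2\eta. \tag{17}$$

**Main result.** *Let $0<g\le0.85$, $0<S\le140$ and $0\le\ell\le4$. For every $m$ there are a value of $\epsilon$ and a temperature $T_*$ at which the potential (7) has this $\ell$ and its bounce action first falls to $S$. At any such point $0<\epsilon<0.1\,e^{-2\ell}$, and*

$$\boxed{\ \frac{3t_+^4(A_0-A_+)}{A_3}\ \le\ \frac1S\,\frac\beta{H_*}\ \le\ \frac{3\bar t^{\,4}(A_0-A_-)}{A_3}+2.01\,A_3\bar t^{\,2}\ } \tag{18}$$

*where $\beta/H_*=T\,dS/dT$. In particular,*

$$\frac\beta{H_*}<\frac{302\,S^{1/3}}{g^2}. \tag{19}$$

*The lower bound in (18), evaluated at a given $\ell$, also holds for every smaller $\ell$, including negative values.*

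The proof has six steps.

**(i) Ranges of the constants.** The quantities $z_1/g^2$, $A_3$, $q_+$ and $A_+$ are non-decreasing in $g$, $S$ and $\ell$, while $A_0$ decreases with $g$. At $(g,S,\ell)=(0.85,140,4)$ one finds $z_1=3.05$, $A_3=0.147$, $q_+=1.57$, $t_+=0.669$, $A_+=0.39$ and $A_0=0.56$. Throughout the range, therefore,

$$z_1\le4.22g^2,\qquad t_+>0.66,\qquad A_+<A_0.$$

The ratio of the last term of $\lambda_-$ to its middle term grows in magnitude with $z_1$. At $z_1=4.22g^2$ it grows with $g$, and reaches 0.67 at $g=0.85$. Thus $0<\lambda_-\le\lambda_+$ and $t_+\le t_-<1$.

**(ii) Identities.** Stationarity of the bounce under dilations gives $K=3s$ and $\int U=-s/2$. Stationarity under rescaling of the field gives $\int zW'=K+AI_2$. Together they imply

$$2\int W=AI_2+s,\qquad \frac{I_3}{2\pi}+\int(P+Q)=2s,\qquad AI_2=3s-2\int Q. \tag{20}$$

Only the explicit temperature dependence (9) contributes to the derivative of a stationary action, so

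$$\frac1S\frac\beta{H_*}=\frac{(A_0-A)I_2+2bI_4}{s}. \tag{21}$$

If the minimiser is not unique, this holds for each one-sided derivative.

For any profile with $K=3s$, define $t>0$ by $I_2=3st^4/A_3$. The inequalities (13) become

$$\frac{I_3}{2\pi}\le2st^3,\qquad\frac{I_4}4\le s\,kA_3t^2. \tag{22}$$

**(iii) Lower bound.** Inserting (10) and (22) in the second identity of (20) gives $1\le t^3+q_+t^2$, so $t\ge t_+$. The first identity gives

$$\frac A{A_3}\le\frac{4t^3+2q_+t^2-1}{3t^4}.$$

The derivative of the right-hand side is $4(1-t^3-q_+t^2)/(3t^5)$. Its maximum is therefore at $t_+$, which proves $A\le A_+<A_0$. Dropping $I_4$ in (21) yields the lower bound in (18). This step used only the upper bounds in (10), which remain true with the same $\lambda_+$ when $\ell$ is decreased.

**(iv) Height of the bounce.** Let $z_0$ be the central value and $\rho$ the radius. Since $Y'\le3z^2/(4\pi)$ and $R'\ge0$, the field equation implies

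$$\nabla^2z\ge-N,\qquad N=\frac{9z_0^2}{4\pi}+8b\ell z_0^3.$$

Hence $z(\rho)\ge z_0-N\rho^2/6$. The Cauchy–Schwarz inequality applied to $z(\rho)=-\int_\rho^\infty\partial_\rho z$ gives $K\ge4\pi\rho\,z(\rho)^2$. At $\rho^2=6z_0/(5N)$ we have $z\ge4z_0/5$, and so $3s\ge8.8\,z_0^{5/2}/\sqrt N$. Comparison with (14) shows that $z_0\le z_1$. All of (10) thus applies along the bounce.

**(v) Upper bound.** Consider the trial profile $z=a\,\mathrm{sech}(p\rho)$. For $a=p=1$,

$$\frac{K}{4\pi}=\frac{\pi^2+12}{36},\quad\frac{I_2}{4\pi}=\frac{\pi^2}{12},\quad\frac{I_3}{4\pi}=\frac{\pi^3-8\pi}{16},\quad\frac{I_4}{4\pi}=\frac{\pi^2-6}{18}.$$

For any $a$ and $p$, its $I_3$ and $I_4$ therefore exceed 0.997 and 0.977 times the respective bounds in (13).

Choose $a$ and $p$ so that $K=3s$ and $t=t_-$. This gives $a=0.282\,s^{2/3}/t_-<0.43\,s^{2/3}$, whereas (14) gives $z_1>0.43\,s^{2/3}$. The lower bounds in (10) thus apply to the trial profile. By (12) it must have $\int U\ge-s/2$, which implies

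$$1+\frac{3At_-^4}{A_3}\ge4(0.997)\,t_-^3+2(0.977)\,q_-t_-^2.$$

Using $q_-t_-^2=1-t_-^3$, we obtain $A\ge A_-$.

We now return to the true bounce, on which $P\le(\lambda_+/\lambda_-)Q$. The second identity of (20), with (22), gives $\int Q\ge\eta s(1-t^3)$. The third identity then gives

$$3\frac{A_-}{A_3}t^4\le3-2\eta(1-t^3),$$

so $t\le\bar t$. Since $2bI_4/s\le8bkA_3t^2<2.01A_3t^2$, eq. (21) yields the upper bound in (18).

For (19), note that $AI_2\le3s$ and $A\ge A_->0.993A_3$. These imply $t<1.01$ and $2bI_4/s<3$. The right-hand side of (21) is then smaller than $3A_0/A<9/(4\times0.993A_3)$.

**(vi) Existence.** Fix $g$ and $\ell$. For $0<A\le A_0$, eqs. (9) are solved by

$$\epsilon\,e^{\epsilon}=\frac{A_0-A}{4b\xi^2}\,e^{-2\ell},\qquad T=\frac m\xi\,e^{-\ell-\epsilon/2},\qquad4b\xi^2=7.71. \tag{23}$$

A bounce exists, because at $\phi_D=v_D$ we have $U\le\pi^2/10-b\xi^4/2<0$.

By (12), $s^{-2}$ is a supremum of affine functions of $A$, hence convex and continuous. Trial profiles with $A\ll a\ll1$ show that $s\to0$ as $A\to0$. At $A=A_0$ we must have $S_3/T>140$, since otherwise step (iii) would give $A_0\le A_+<A_0$. Some intermediate $A$ therefore produces the required $S$, and (23) gives $0<\epsilon<0.1e^{-2\ell}$.

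For $\epsilon>0$ the derivative (21) is positive whenever a bounce exists. The value $S$ is thus not reached at a higher temperature. This completes the proof.

#### 3.3.3 The gravitational waves

We take $1\le\ell\le4$, so that $\alpha>200$ and the walls are ultra-relativistic. Writing $h^2\Omega_{\rm GW}=\Omega_pF(x)$ with $x=f/f_p$, we use two templates, both redshifted from the temperature (3).

The first is the sound-wave spectrum adopted in [5], with source lifetime $(8\pi)^{1/3}/(\beta\sqrt{3/4})$ and the peak frequency of [19]:

$$\Omega_p=4.16\times10^{-6}\frac{H_*^2}{\beta^2},\qquad f_p=10.8\,\mu\text{Hz}\;\frac{M\beta}{H_*},\qquad F=x^3\left(\frac7{4+3x^2}\right)^{7/2}. \tag{24}$$

The second describes bubble walls and relativistic fluid shells, and is the one recommended for $\alpha\gg1$ [20]:

$$\Omega_p=8.2\times10^{-7}\frac{H_*^2}{\beta^2},\qquad f_p=2.2\,\mu\text{Hz}\;\frac{M\beta}{H_*},\qquad F=\frac{16x^{2.4}}{(1+x^{1.2})^4}. \tag{25}$$

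As in [5], we call a signal detectable if its signal-to-noise ratio (SNR) exceeds 10 in $t_{\rm obs}=4$ years. We use

$${\rm SNR}^2=n_d\,t_{\rm obs}\int df\,(\Omega_{\rm GW}/\Omega_n)^2,$$

with $n_d=1$ for LISA and $n_d=2$ for BBO. The LISA science-requirement noise [21], with $\nu=f/\text{mHz}$, is

$$h^2\Omega_n=10^{-12}\left[\frac{15.4}\nu\left(1+\frac{0.16}{\nu^2}\right)+0.150\,\nu^3\right]\left(1+\frac{\nu^2}{625}\right).$$

Thus ${\rm SNR}=G(f_p)\,\Omega_p/10^{-12}$. The trapezoidal rule gives:

- for (24), $G\simeq41,\ 34,\ 23,\ 16,\ 11,\ 7$ at $f_p=5,\ 6,\ 8,\ 10,\ 12,\ 15$ mHz;
- for (25), $G\simeq38,\ 51,\ 57,\ 59$ at $f_p=1,\ 1.5,\ 2,\ 3$ mHz.

Setting $F=1$ shows that $G$ cannot exceed about 66.

Between 1 mHz and 0.1 Hz, the BBO noise of [22] reduces to $h^2\Omega_n\simeq3.9\times10^{-15}\,\text{Hz}/f$. The SNR then depends on $\int x^2F^2dx$, a beta function equal to 1.97 for (24) and 10.8 for (25). For our peak frequencies the latter remains above 10 when restricted to this band. Template (25) therefore gives

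$${\rm SNR}_{\rm BBO}\simeq3.5\times10^4\,M^{3/2}\,(H_*/\beta)^{1/2}, \tag{26}$$

and (24) gives about 24 times more.

## 4 Combined results and discussion

The transition completes when $8\pi T^4(S/2\pi)^{3/2}e^{-S}\simeq\beta^4$. In our mass range this gives $S\simeq120$ for $\ell=1$ and $S\simeq110$ for $\ell=4$. Table 1 follows by direct arithmetic from (4), (18) and (24)–(26).

| $m_{V_D}$ [GeV] | $g_D$ | $m_{H_D}$ [GeV] | $\ell$ | $\beta/H_*$ | $f_p$ (24) [mHz] | LISA SNR (24) | LISA SNR (25) | BBO SNR (25) |
|---|---|---|---|---|---|---|---|---|
| 150 | 0.35 | 8.9 | 1 | 8200–9100 | 13–15 | 0.4–0.6 | 0.6–0.7 | ≳ 21 |
| 150 | 0.35 | 8.8 | 4 | 6900–7700 | 11–12 | 0.8–1.1 | 0.8–1.0 | ≳ 23 |
| 250 | 0.45 | 19 | 4 | 3240–3800 | 8.7–10 | 4.4–7.8 | 3.3–4.3 | ≳ 70 |
| 300 | 0.49 | 25 | 4 | 2390–2900 | 7.8–9.4 | 8.8–17 | 5.5–7.4 | ≳ 100 |
| 350 | 0.53 | 31 | 4 | 1830–2280 | 6.9–8.6 | 16–35 | 8.6–12 | ≳ 150 |
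| 400 | 0.57 | 38 | 4 | 1420–1830 | 6.2–7.9 | 29–67 | 13–18 | ≳ 200 |
| 500 | 0.64 | 54 | 1 | 1480–2020 | 8.0–11 | 14–43 | 12–20 | ≳ 270 |
| 500 | 0.64 | 54 | 4 | 900–1230 | 4.9–6.6 | 84–210 | 26–38 | ≳ 350 |

*Table 1. Points with the observed relic density and $|\theta_S|=5\times10^{-5}$. The intervals correspond to the two sides of (18) and do not include higher-loop or template uncertainties.*

As an example, the 400 GeV row has $A_0=0.626$, $A_3=0.0560$, $z_1=0.951$, $(\lambda_-,\lambda_+)=(0.551,0.686)$, $(t_+,t_-,\bar t)=(0.819,0.848,0.866)$ and $(A_-,A_+)=(0.0789,0.0871)$. Its mass parameter is $\mu=0.13$ GeV. The transition occurs at $T_*=0.63$ GeV and reheats the Universe to 49 GeV.

**Peak frequency.** Eq. (19) scales as $1/g^2$, the relic density requires $g^2\propto m$, and $T_{\rm RH}\propto m$. The mass therefore cancels from the bound on the frequency. For $S\le140$,

$$\frac{M\beta}{H_*}<1940, \tag{27}$$

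so $f_p<21$ mHz for (24) and $f_p<4.3$ mHz for (25). At fixed $S$ and $\ell$, the lower bound on $M\beta/H_*$ decreases with $m$, and it is still 450 in the last row of the table. The peak thus stays within a factor of about four of its upper limit over the whole region.

**BBO.** Combining (26) and (27) gives ${\rm SNR}_{\rm BBO}\gtrsim790\,M^2$. This exceeds 17 for every mass from 150 to 500 GeV and every $1\le\ell\le4$, with either template.

**LISA.** Interpolating the $\ell=4$ rows, the detection threshold lies between 260 and 310 GeV for (24), and between 330 and 370 GeV for (25).

Less supercooled transitions cannot extend this reach to 250 GeV. For $m\le250$ GeV and $100\le S\le140$, the lower bound in (18) gives $M\beta/H_*>780$ for all $\ell\le4$, whatever the value of $\epsilon$. A smaller $\alpha$ only lowers the amplitude and raises the reheating temperature. For relativistic walls the SNR is then below 9 with either template.

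**Comparison with earlier scans.** By our main result, every transition with $0\le\ell\le4$ and $g\le0.85$ has $m_{H_D}$ less than 5% above $m_{\rm CW}$. According to (4), $m_{\rm CW}$ equals $m_h/2$ at $m\simeq550$ GeV and $m_h$ at $m\simeq880$ GeV. This agrees with the LISA region of [5], which spans 500–900 GeV and $m_h/2\lesssim m_{H_D}\lesssim m_h$. That region is a segment of the curve which we have continued to lower masses.

The continuation needs $|\theta_S|\lesssim10^{-3}$. A scan uniform in $\cos\theta_S$, like the general scan of [5], samples such angles with probability $5\times10^{-7}$. The tree-level scans of [3] fix the angle to 0.1 or 0.01. Ref. [5] attributes the absence of light $H_D$ to their slow decay at small mixing, but eqs. (5) and (6) leave an open interval. The new region is narrow in $m_{H_D}$, although $1\le\ell\le4$ covers a factor of about 20 in the mass parameter $\mu$.

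**Limitations.** Three qualifications apply in addition to the indirect-detection caveat of section 3.1.

1. Higher loops are not negligible. For the three-dimensional $SU(2)$–Higgs theory at small positive quartic coupling, ref. [23] finds that the next order reduces $\beta$ by roughly a factor of two. A similar shift here would strengthen the signals. The absence of a LISA signal below 250 GeV is therefore a one-loop statement, restricted to $\ell\le4$.
2. As in [5], the sensitivities contain instrumental noise only. Unresolved astrophysical foregrounds would reduce the reach.
3. Reheating dilutes an earlier baryon asymmetry by about $2.8e^{3\ell}$, which ranges from 60 at $\ell=1$ to $5\times10^5$ at $\ell=4$. A mechanism of baryogenesis added to the model must compensate for this.

## 5 Conclusions

We have bounded the duration of strong phase transitions in the $SU(2)_D$ model from both sides, using virial identities and sharp functional inequalities. The bounds require neither a truncation of the thermal function nor a fit to numerical bounces.

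They show that the observed relic density and a detectable GW signal coexist well outside the region previously identified. The DM mass can be as low as 150 GeV, with $g_D\simeq0.35$ and $m_{H_D}\simeq9$ GeV, whereas strong transitions had been found only above 400 GeV, $g_D\simeq0.6$ and $m_{H_D}\simeq62$ GeV. The whole extension is within the instrumental sensitivity of BBO. With the sound-wave spectrum, the lower edge of the LISA region moves from 500 GeV to at most 310 GeV. Throughout this range the model predicts $m_{H_D}\simeq152\,(m_{V_D}/\text{TeV})^{3/2}$ GeV and a GW peak between about 1 and 21 mHz.
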